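\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\sfp}{\mathsf p}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}
\title{Time Domain Analysis of a Nonlinear Nonlocal Cochlear Model and a Law of Multitone Suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear nonlocal cochlear model computed by Xin, Qi and Deng is analyzed in the limit of sharp tuning. The passive damping of the basilar membrane (BM) tends to zero, while the ratio of nonlinear to passive damping may have any size. The input consists of any finite number of tones, none a harmonic of another. For small passive damping, the solution starting from rest is proved to converge to a quasi-periodic state. The limiting shape of this state is given by an explicit algebraic system with one unknown per tone. It follows that the other tones act on a given tone as an attenuation of its input, that raising any tone strictly lowers the response to every other tone, and that low side suppression is stronger than high side suppression by an explicit factor. A new energy identity allows the selective fluid damping used in the original computations.
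\end{abstract}

\section{Introduction}
The response of the ear to one tone is reduced by the presence of others. A cochlear model intended for sound processing must reproduce this suppression, and one would like to deduce from its equations how much suppression a given input will cause.

Jau and Geisler \cite{JG} and Deng \cite{Deng} obtained suppression by letting the BM damping depend on a spatial average of the displacement. Xin, Qi and Deng \cite{XQD} added a selective fluid damping and solved the resulting equations in the time domain. They observed numerically that solutions settle into a multi-frequency state, that suppression occurs for two and three tones, and that it is stronger from the low frequency side.

The closest rigorous work known to us is that of Xin and Qi \cite{XQ}, who proved global well-posedness for a class of such models. They obtained uniform bounds when the BM damping is bounded and the fluid damping is small compared with the passive BM damping. They also constructed quasi-periodic solutions for a weak cubic nonlinearity without fluid damping. That construction perturbs the linear response, and does not address attraction or suppression. Later work includes computations in two space dimensions \cite{Xin,LXQ}, rigorous reductions to one dimension \cite{PRS,RS}, and studies of suppression in other models \cite{ON,Altoe}.

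Here we prove the three observations of \cite{XQD} in the limit of small passive damping. We keep the original nonsmooth nonlinearity and the original fluid damping. The number of tones is arbitrary, and the nonlinearity is not weak: the response to a tone may be reduced by any prescribed factor. Theorem \ref{main} gives convergence to a quasi-periodic state and a formula for that state. Theorem \ref{supp} derives the laws of suppression.

For small damping each tone is absorbed in a thin critical layer at its characteristic place, as Lighthill \cite{Light} explained for linear models. We show that in the nonlinear model the layers obey coupled hyperbolic equations on a half line. The central step is to prove that these equations have only one solution that is bounded for all time.

Section 2 sets up the model, proves two linear lemmas and states the main theorem. Section 3 contains its proof. Section 4 checks the hypotheses for the parameters of \cite{XQD} and treats multitone interaction. Section 5 gives conclusions and limitations.

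\section{Nonlinear Nonlocal Cochlear Model}
\subsection{Background and Model Setup}
In \cite{XQD} the pressure $p$ and the BM displacement $u$ satisfy, on $0<x<L$,
\begin{gather*}
p_{xx}-Nu_{tt}=\eps_s(x)u_t,\qquad p=mu_{tt}+(r_0+\gamma K|u|)u_t+s(x)u,\\
Kw(x)=\int_0^Le^{-|x-x'|/\lambda}w(x')\,dx',
\end{gather*}
with positive constants $m,N,r_0,\gamma,\lambda$. Put
\[
\delta=r_0/m,\quad \ell=\log(1/\delta),\quad n=N/m,\quad \eps=\eps_s/N,\quad S=\Omega^2=s/m .
\]
We measure $u$ in units of $r_0/(\gamma\ell)$ and $p$ in units of $mr_0/(\gamma\ell)$. The model with its boundary conditions becomes
\begin{equation}\label{model}
\begin{gathered}
p_{xx}=n(u_{tt}+\eps u_t),\qquad u_{tt}+\rho u_t+Su=p,\qquad \rho=\delta(1+\ell^{-1}K|u|),\\
p_x(0,t)=f(t)=\sum_{j=1}^M\re(A_je^{i\omega_jt}),\qquad p(L,t)=0 .
\end{gathered}
\end{equation}
The initial data are $u=u_t=0$. The amplitudes $A_j\neq0$ include the middle ear gain. They are arbitrary, and are held fixed as $\delta\to0$.

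Let $V=\{\varphi\in H^1(0,L):\varphi(L)=0\}$ with norm $\|\varphi'\|$, where $\|\cdot\|$ is the $L^2$ norm. We assume the following.
\begin{itemize}
\item[(H1)] $S\in C^2$, $\eps\in C^1$, and $S>0$, $S'<0$, $\eps>0$ on $[0,L]$.
\item[(H2)] With $\chi=\eps/S$, the form $q(\varphi)=\int_0^L[\varphi'(\chi\varphi)'+n\chi\varphi^2]\,dx$ is coercive on $V$.
\item[(H3)] $\omega_j=\Omega(x_j)$ with $0<x_j<L$, and $\omega_j/\omega_k$ is not an integer for $j\ne k$.
\end{itemize}
Positive constants $c,C$ never depend on $\delta$ or on the phases of the $A_j$. Throughout, $\delta$ is small.

\subsection{Model Properties and Analysis}
Define $G:V'\to V$ by $\int(Gw)'\varphi'=(w,\varphi)$, so that $\|w\|_-^2=(Gw,w)$ is the squared norm of $V'$. Let $H=n(G^{-1}+n)^{-1}$, an isomorphism from $V'$ to $V$. Define $p_0\in V$ by $\int(p_0'\varphi'+np_0\varphi)=-\varphi(0)$. With $v=u_t$, elimination of $u_{tt}$ gives $p=H(Su-\eps v+\rho v)+fp_0$. Hence $U=(u,v)$ solves
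\begin{gather}
U'=(\cA-\cD)U+F,\label{sys}\\
\cA U=(v,\,-Su+H(Su-\eps v)),\quad \cD U=(0,\,(1-H)(\rho v)),\quad F=(0,fp_0).\notag
\end{gather}
Let $X=(L^2)^2$, $X_+=V^2$ and $X_-=(V')^2$, with norms $\|\cdot\|$ and $\|\cdot\|_\pm$. On each of these spaces $\cA$ is bounded, and $\cD$ has norm at most $C\|\rho\|_\Lip$, where $\|\cdot\|_\Lip$ is the $W^{1,\infty}(0,L)$ norm. The nonlinear equation (\ref{sys}) is locally Lipschitz on $X$, so it has unique local solutions.

The mechanical energy need not decrease when $\eps$ depends on $x$. The next lemma uses a different energy. Its bound in $X_-$ plays the role of Kato's smoothing estimate \cite{Kato}. For a function $k(t)\geq0$ write
\[
\langle k\rangle=\sup_t\ \delta\int_t^{t+1/\delta}k(t')\,dt' .
\]

\begin{lemma}\label{energy}
There is $\rho_*>0$ with the following property. Call a given damping $\rho(x,t)$ admissible if $\rho\ge\delta$ and $\|\rho\|_\Lip\le\rho_*$. For admissible $\rho$ and bounded forcing, the equation $U'=(\cA-\cD)U+F^++F^0$ has exactly one solution bounded in $X$ for $t\in\mathbb R$, and
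\begin{equation}\label{lin}
\delta\sup_t\|U\|^2+\langle\|U\|_-^2\rangle\le C\big\langle\|F^+\|_+^2+\delta^{-1}\|F^0\|^2\big\rangle .
\end{equation}
The same bound holds for the solution starting from rest.
\end{lemma}

\begin{proof}
Consider first $U'=\cA U$. Put $w=v+\eps u$, $y=Su-\eps v$ and $p=Hy$. The pair $(w,y)$ has norm equivalent to that of $U$, both in $X$ and in $X_-$, and
\[
w'=p-y=-G^{-1}p/n,\qquad y'=Sw-\eps p .
\]
Let $E=\frac12\int(w^2+y^2/S)=\frac12\int(1+\chi\eps)(v^2+Su^2)$. Then
\[
\frac d{dt}\Big(E+\frac n2\|w\|_-^2\Big)=-(y,\chi p)=-\frac{q(p)}n\le-c\|y\|_-^2 .
\]
Also
\[
\frac d{dt}\big(G(y/S),w\big)=\big(G(w-\chi p),w\big)+\big(G(y/S),p-y\big)\ge\tfrac12\|w\|_-^2-C\|y\|_-^2 .
\]
For a small fixed $\alpha>0$, the form $E_1=E+\frac n2\|w\|_-^2-\alpha(G(y/S),w)$ is therefore equivalent to $\|U\|^2$, and $E_1'\le-c\|U\|_-^2$.

The form $E_1-E$ is bounded on $X_-$. So the term $-\cD U$ contributes at most $-\delta\|v\|^2+C\rho_*\|U\|_-^2$ to $E_1'$. We fix $\rho_*$ so small that the last term is absorbed. Along $U'=(\cA-\cD)U$ we also have
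\[
(u,v)'\le C\|v\|^2-c\|u\|^2+C\|U\|_-^2,
\]
where $(u,v)$ denotes the inner product. Put $\cE=E_1+\alpha'\delta(u,v)$ with $\alpha'$ small; such a cross term is standard and is used in \cite{XQ}. The forcing contributes at most $C(\|F^+\|_+\|U\|_-+\|F^0\|\|U\|)$ to $\cE'$. Thus
\[
\cE'+c\delta\cE+c\|U\|_-^2\le C(\|F^+\|_+^2+\delta^{-1}\|F^0\|^2).
\]
This gives exponential stability, hence the unique bounded solution. Integration gives (\ref{lin}).
\end{proof}

In the same way, the form $v^2+Su^2+\alpha'\delta uv$ at a fixed $x$ shows that
\begin{equation}\label{osc}
\text{the propagator of } u_{tt}+\rho u_t+Su=0\text{ is bounded by }Ce^{-c\delta(t-t')} .
\end{equation}
Now $p$ lies in $V\subset C^{1/2}$, and $S,\rho$ are Lipschitz. Apply (\ref{osc}) to $U(x,\cdot)$ and to $U(x,\cdot)-U(x',\cdot)$. For fixed $\delta$, the solutions of (\ref{sys}) covered by Lemma \ref{energy} are then bounded in $C^{1/2}[0,L]$, uniformly in time and in the phases.

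Next we describe the fluid as it is seen from the place $x_j$. With $\omega=\omega_j$, the bilinear form
\[
\mathfrak a(p,\varphi)=\int_0^Lp'\varphi'\,dx+in\omega\ \mathrm{p.v.}\!\int_0^L\frac{(i\omega+\eps)p\varphi}{S-\omega^2}\,dx
\]
is bounded on the complexified space $V$, because $V\subset C^{1/2}$.

\begin{lemma}\label{outer}
For $A,I\in\mathbb C$ there is a unique $p\in V$ such that
\begin{equation}\label{out}
\mathfrak a(p,\varphi)=-A\varphi(0)-\frac{n\pi\omega\,(i\omega+\eps(x_j))}{|S'(x_j)|}\,I\varphi(x_j)\qquad(\varphi\in V).
\end{equation}
Write $p(x_j)=B_jA-Z_jI$. Then $\re Z_j\ge0$ and $B_j\ne0$.
\end{lemma}

\begin{proof}
Multiplication by $\tilde\chi=\chi+1/(i\omega)$ is an isomorphism of $V$, and
\[
(i\omega+\eps)\tilde\chi=1+\chi\eps-i\chi(S-\omega^2)/\omega .
\]
Hence $\re\mathfrak a(p,\tilde\chi\bar p)=q(\re p)+q(\operatorname{Im}p)$, and the Lax--Milgram lemma applies. For $A=0$, equation (\ref{out}) shows that this quantity is a positive multiple of $|I|^2\re Z_j$.

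Suppose that $A=1$, $I=0$ and $p(x_j)=0$. Testing with $\tilde\chi\bar p\,1_{x>x_j}$ gives $p=0$ on $[x_j,L]$. Since $p/(S-\omega^2)$ is integrable, $p'$ is continuous and $p'(x_j)=0$. For $x<x_j$ we have $|p''(x)|\le C\max_{[x,x_j]}|p'|$. Gronwall's inequality gives $p\equiv0$, which contradicts $A=1$.
\end{proof}

The numbers $B_j,Z_j$ come from a linear problem. They do not depend on the input levels or on the other tones.

\subsection{The Multitone State}
Put $b_j=4/(\pi|S'(x_j)|)$ and $K_{jk}=e^{-|x_j-x_k|/\lambda}$. Consider the following system for $P_1^*,\dots,P_M^*\in\mathbb C$:
\begin{equation}\label{law}
\begin{gathered}
(1+\kappa_jZ_j)P_j^*=B_jA_j,\qquad \kappa_j=\sqrt{\frac{3g_j+2\nu_j}{3g_j+4\nu_j}},\\
\nu_j=b_j|P_j^*|,\qquad g_j=1+\sum_{k\ne j}K_{jk}\nu_k .
\end{gathered}
\end{equation}
Here $P_j^*$ will be the pressure of tone $j$ at $x_j$. In units of $r_0$, $\nu_j$ is the mean damping that this tone creates at $x_j$, and $g_j$ is the mean damping there from all other sources. The system defines a continuous map of $[2^{-1/2},1]^M$ into itself in the variables $\kappa_j$, so a solution exists by Brouwer's theorem. Define
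\begin{equation}\label{profile}
a_j^*(\xi)=P_j^*\,\frac{g_j+\frac23\nu_j+i\xi}{\xi^2+(g_j+\frac23\nu_j)(g_j+\frac43\nu_j)},\qquad
\xi_j(x)=\frac{S(x)-\omega_j^2}{\delta\omega_j}.
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, and let $A_1,\dots,A_M$ be any nonzero amplitudes. Then {\rm(\ref{law})} has exactly one solution, and there is $\delta_*>0$ such that the following hold.

{\rm(a)} For $\delta<\delta_*$, {\rm(\ref{model})} has a solution $u^\delta$ that is a continuous function of $x$ and of the angles $\omega_1t,\dots,\omega_Mt$ modulo $2\pi$. The solution $u$ starting from rest is global, and $\sup_x|u-u^\delta|\to0$ as $t\to\infty$.

{\rm(b)} As $\delta\to0$,
\[
\sup_{x,t}\Big|\,\delta u^\delta(x,t)-\sum_{j=1}^M\re\frac{a_j^*(\xi_j(x))\,e^{i\omega_jt}}{i\omega_j}\Big|\longrightarrow0 .
\]
\end{theorem}

\section{Asymptotic Method}
Call a solution of (\ref{model}) \emph{complete} if it is defined and bounded in $X$ for all $t\in\mathbb R$ and its damping is admissible. We find the limit of all complete solutions as $\delta\to0$, and then show that for small $\delta$ there is only one.

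\subsection{Uniform Estimates}
Let $U$ be complete, and regard its damping $\rho$ as given. By Lemma \ref{energy}, $U=\sum_jU_j$, where $U_j=(u_j,v_j)$ is the bounded solution of the linear equation forced by tone $j$ alone. Let $p_j$ be its pressure. Define the envelope
\[
a_j=\delta e^{-i\omega_jt}(v_j+i\omega_ju_j).
\]

\begin{lemma}\label{est}
We have $\|\rho\|_\Lip\le C\delta$. For each $j$ there is a complex function $\sfp_j(x,t)$ such that, with the index $j$ omitted from $a,\sfp,p,\xi,\omega,A$,
\begin{gather}
\|\sfp\|_V\le C,\qquad\langle\|\sfp_t\|_V^2\rangle\le C\delta^2,\qquad\|p-\re(\sfp e^{i\omega t})\|_V\le C\delta,\label{e1}\\
\|a\|+\delta^{-1}\|a_t\|+\|\xi a-i\sfp\|\le C\delta^{1/2},\label{e2}\\
\Big|\int\sfp_x\varphi'+\frac n\delta\int(i\omega+\eps)a\varphi+A\varphi(0)\Big|\le C\delta^{1/2}\|\varphi\|\qquad(\varphi\in V),\label{e3}\\
|a|\le C/(1+|\xi|).\label{e4}
\end{gather}
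\end{lemma}

\begin{proof}
Let $\Lambda=\sup_t\|\rho\|_\Lip/\delta\in[1,\infty)$. Fix $j$, and write $U,F$ for the solution and forcing of that tone, so that $F''=-\omega^2F$. Put
\[
W=\cA U+F,\qquad Y=\cA W+\omega^2U+F',\qquad\cU=e^{-i\omega t}\Big(U+\frac W{i\omega}\Big).
\]
Differentiation gives
\begin{align}
Y'&=(\cA-\cD)Y+\cD(\cA F+F')-[\cA^2,\cD]U,\label{Y}\\
\cU'&=e^{-i\omega t}\Big(-\cD U+\frac{Y-\cA\cD U}{i\omega}\Big).\label{cU}
\end{align}
The operator $\cA^2+S$ maps $X_-$ boundedly into $X_+$, and $S$ commutes with $\rho$. So $[\cA^2,\cD]:X_-\to X_+$ has norm at most $C\Lambda\delta$. Applying (\ref{lin}) first to $U$ and then to $Y$, we get
\[
\delta\|U\|^2+\langle\|U\|_-^2\rangle\le C,\qquad\delta\|Y\|^2+\langle\|Y\|_-^2\rangle\le C\Lambda^2\delta^2 .
\]
Therefore $\langle\|\cU\|_-^2\rangle\le C$, $\langle\|\cU'\|_-^2\rangle\le C\Lambda^2\delta^2$ and $\|\cU'\|\le C\Lambda\delta^{1/2}$. Working on time intervals of length $1/\delta$, we obtain
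\[
\|\cU\|_-^2\le\langle\|\cU\|_-^2\rangle+2\delta^{-1}\langle\|\cU\|_-^2\rangle^{1/2}\langle\|\cU'\|_-^2\rangle^{1/2}\le C\Lambda .
\]
Let subscripts $1,2$ denote components, and define $\sfp=H(S\cU_1-\eps\cU_2)+Ap_0$. Then $\|\sfp\|_V\le C\Lambda^{1/2}$, and the definitions give
\begin{equation}\label{ids}
\begin{gathered}
a=i\omega\delta\,\cU_1,\qquad\cU_2=\frac a\delta+\frac{e^{-i\omega t}Y_1}{i\omega},\\
\xi a-i\sfp=-\frac{e^{-i\omega t}}{\omega}(Y_2+i\omega Y_1),\qquad p=\re(\sfp e^{i\omega t})+H(\rho v).
\end{gathered}
\end{equation}
To estimate $\|a/\delta\|_{L^1}$, use $\|a\|\le C\delta^{1/2}$ on $|x-x_j|<\delta$, and the third identity elsewhere. The Cauchy--Schwarz inequality gives
\[
\|u_j\|_{L^1}\le C(1+\Lambda^{1/2}\ell+\Lambda).
\]
By the definition of $\rho$, it follows that $\Lambda\le C(1+\Lambda^{1/2}+\Lambda/\ell)$. Thus $\Lambda\le C$ for small $\delta$, which proves (\ref{e1}) and (\ref{e2}). Applying $G^{-1}+n$ to the definition of $\sfp$ and using (\ref{ids}) gives (\ref{e3}).

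Finally, (\ref{osc}) gives $|a|\le C$. For $x\ne x_j$, the pair $\re[(1,i\omega)\sfp e^{i\omega t}]/(S-\omega^2)$ solves the first order oscillator equations for $(u_j,v_j)$ up to a residual $k$. By (\ref{e1}), $\langle|k|\rangle\le C\delta/|S-\omega^2|$. So (\ref{osc}) gives $|U|\le C/|S-\omega^2|$, and (\ref{e4}) follows.
\end{proof}

Put $P_j=\sfp_j(x_j,\cdot)$. Repeat the $L^1$ estimate above, now using also $|\sfp_j-P_j|\le C|x-x_j|^{1/2}$. This gives
\begin{equation}\label{tail}
\Big\|u_j-1_{|x-x_j|>\delta}\,\frac{\re(P_je^{i\omega_jt})}{S'(x_j)(x-x_j)}\Big\|_{L^1}\le C .
\end{equation}
Near $x_j$ the singular term has $L^1$ norm of order $\ell$, and elsewhere it is bounded. Hence, uniformly in $x$ and $t$,
\begin{equation}\label{rho}
\frac\rho\delta=1+\frac\pi2\sum_kb_ke^{-|x-x_k|/\lambda}\,|\re(P_ke^{i\omega_kt})|+O(1/\ell).
\end{equation}

\subsection{Critical Layer Equations}\label{layer}
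Take any sequence of complete solutions with $\delta\to0$. The phases of the $A_j$ may vary along the sequence, and we assume that they converge. Use the variables $\tau=\delta t/2$ and $\xi=\xi_j(x)$, and extend $a_j$ by zero to all $\xi\in\mathbb R$.

By (\ref{e1}) and (\ref{e2}), along a subsequence $P_j$ converges, and $a_j$ converges weakly in $L^2(d\xi)$, both locally uniformly in $\tau$. We keep the same names for the limits. They satisfy, in the norm of $L^2(d\xi)$,
\begin{equation}\label{class}
\sup_{\tau\in\mathbb R}\big(|P_j|+\|a_j\|+\|\partial_\tau a_j\|+\|\xi a_j-iP_j\|\big)<\infty .
\end{equation}

Before the limit, the oscillator equation reads
\begin{equation}\label{exact}
\partial_\tau a_j=2e^{-i\omega_jt}\re\big[(\sfp_j+i\xi a_j-\delta^{-1}\rho\,a_j)e^{i\omega_jt}\big]+O(\delta).
\end{equation}
For bounded $\xi$ we may replace $\rho$ by $\rho(x_j,t)$, with an error $O(\delta)$. The Fourier series
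\[
\frac\pi2|\cos\vartheta|=1+\frac23\cos2\vartheta+\cdots
\]
converges absolutely and contains only even harmonics. By (\ref{rho}) and (H3), the functions $\rho(x_j,t)/\delta$ and $e^{-2i\omega_jt}\rho(x_j,t)/\delta$ therefore converge weak-$*$ in $L^\infty(d\tau)$ to
\begin{equation}\label{hmu}
h_j=1+\sum_kK_{jk}b_k|P_k|\qquad\text{and}\qquad\mu_j=\frac{b_jP_j^2}{3|P_j|},
\end{equation}
respectively, with $\mu_j=0$ where $P_j=0$. Test (\ref{exact}) against a compactly supported function of $\xi$. The tested $a_j$ and $\sfp_j$ converge locally uniformly in $\tau$, so the products pass to the limit:
\begin{equation}\label{inner}
\partial_\tau a_j=P_j+i\xi a_j-h_ja_j-\mu_j\bar a_j .
\end{equation}

By (\ref{class}), $a_j-iP_j/\xi$ is integrable on $|\xi|>1$. Hence $I_j=\pi^{-1}\lim_{R\to\infty}\int_{-R}^Ra_j\,d\xi$ exists. Fix $\tau$, and take a further subsequence along which $\sfp_j$ converges weakly in $V$ to some $p$. For $\varphi\in V$, split $\delta^{-1}\int a_j\varphi\,dx$ at $|\xi|=R$. The inner part tends to
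\[
\frac{\omega_j\varphi(x_j)}{|S'(x_j)|}\int_{-R}^Ra_j\,d\xi .
\]
By (\ref{e2}) and the uniform $C^{1/2}$ bound on $\sfp_j$, the outer part is
\[
i\omega_j\ \mathrm{p.v.}\!\int\frac{p\varphi}{S-\omega_j^2}\,dx+O(R^{-1/2})+o(1).
\]
Letting $R\to\infty$, we see from (\ref{e3}) that $p$ solves (\ref{out}) with $I=I_j$. Thus
\begin{equation}\label{bc}
P_j+Z_jI_j=B_jA_j .
\end{equation}

\subsection{Bounded Solutions of the Layer Equations}
Fix a solution of (\ref{law}). Substitution shows that $(a_j^*,P_j^*)$ is a steady solution of (\ref{hmu})--(\ref{bc}), with $I_j=\kappa_jP_j^*$.

\begin{lemma}\label{liou}
The steady solution is the only solution of {\rm(\ref{hmu})--(\ref{bc})} with continuous $P_j$ that satisfies {\rm(\ref{class})}. In the same class, the linearization about the steady solution has only the zero solution.
\end{lemma}

In particular, the solution of (\ref{law}) is unique.

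\begin{proof}
Fix $j$, and omit it where possible.

\emph{Step 1: a system on a half line.} Let $\hat a(y)=\pi^{-1}\int ae^{-i\xi y}d\xi$. For $y>0$ put $\Phi(y)=\hat a(y)$ and $\Psi(y)=-\hat a(-y)$. The transform of $P/(1-i\xi)$ is $2Pe^{-y}1_{y>0}$, and by (\ref{class}) the remainder of $\hat a$ is bounded in $H^1(\mathbb R)$. So $\Phi,\Psi$ are bounded in $H^1(0,\infty)$, and their $\tau$ derivatives are bounded in $L^2$. This justifies the energy identities below. We have
\[
\Phi_\tau+\Phi_y=-h\Phi+\mu\bar\Psi,\qquad\Psi_\tau-\Psi_y=-h\Psi+\mu\bar\Phi,
\]
with boundary values $\Phi_0=P+I$ and $\Psi_0=P-I$ at $y=0$. Put
\[
P^0=\frac{BA}{1+Z},\qquad T=\frac Z{1+Z},\qquad\Gamma=\frac{Z-1}{Z+1}.
\]
Lemma \ref{outer} gives $|T|,|\Gamma|\le1$, and (\ref{bc}) gives
\begin{equation}\label{refl}
P=P^0+T\Psi_0,\qquad\Phi_0=2P^0+\Gamma\Psi_0,\qquad T\Phi_0=P^0+\Gamma P .
\end{equation}

\emph{Step 2: a pointwise bound.} We claim that for all $\tau$,
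\begin{equation}\label{disc}
|P-P^0|\le0.52\,|P^0| .
\end{equation}
It suffices to consider $\tau=0$. For $\tau<0$ put
\[
w(\tau)=\exp\Big(-\int_\tau^0h\Big),\qquad E(\tau)=\frac12\int_0^{-\tau}(|\Phi|^2+6|\Psi|^2)\,dy,
\]
and let $\Phi_c(\tau)$ be the value of $\Phi$ on the characteristic $y=-\tau$. Since $|\mu|\le h/3$ and $7/3<\sqrt6$, we have $7|\mu\Phi\Psi|\le\frac h2(|\Phi|^2+6|\Psi|^2)$. Hence
\[
E'+hE+|\Phi_c|^2\le\tfrac12(|\Phi_0|^2-6|\Psi_0|^2).
\]
Multiply by $|T|^2w$, integrate over $\tau<0$, and use (\ref{refl}):
\[
\int w|T\Phi_c|^2\le\frac12\int w\big[(|P|+|P^0|)^2-6(|P|-|P^0|)^2\big].
\]
Integration along the characteristic gives $\Psi_0(0)=\int w\mu\bar\Phi_c$. Moreover,
\[
|\mu||T\Phi_c|=\tfrac b3|P||T\Phi_c|\le b\big(\tfrac7{36}|P|^2+\tfrac17|T\Phi_c|^2\big).
\]
Combining these facts,
\[
|T\Psi_0(0)|\le\int wb\Big[|P||P^0|-\frac{41}{252}|P|^2-\frac5{14}|P^0|^2\Big]\le0.52\,|P^0|\int wb|P|,
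\]
because $2(\frac{41}{252}\cdot\frac5{14})^{1/2}>0.48$. Since $b|P|\le h$ and $\int wh=1$, this proves (\ref{disc}).

Write $P_k/P_k^*=1+\eta_k=\varrho_ke^{i\vartheta_k}$. From (\ref{refl}) for the steady solution, $|P_k^0/P_k^*-1|\le1-\kappa_k\le1-2^{-1/2}$. Together with (\ref{disc}), this gives for every $k$ and $\tau$
\begin{equation}\label{range}
\tfrac13\le\varrho_k\le2,\qquad\cos\vartheta_k\ge0 .
\end{equation}

\emph{Step 3: energy of the difference.} Let $h^*=g_j+\nu_j$, $\theta_k=K_{jk}\nu_k/h^*$ and $\theta=\theta_j$. Then $\sum_k\theta_k<1$ and $\kappa^2=(3-\theta)/(3+\theta)$. Put $\sigma=(1-\theta^2/9)^{1/2}\ge2\sqrt2/3$. Divide $\Phi$ and $\Psi$ by $P_j^*$. This turns $\mu$ into $h^*\theta\varrho e^{2i\vartheta}/3$, where $\varrho=\varrho_j$ and $\vartheta=\vartheta_j$. By (\ref{profile}), the steady solution becomes
\[
\Phi^*=(1+\kappa)e^{-\sigma h^*y},\qquad\Psi^*=(1-\kappa)e^{-\sigma h^*y}.
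\]
Let $\phi=\Phi-\Phi^*$ and $\psi=\Psi-\Psi^*$, and put
\[
J=|\psi|^2+\tfrac1{11}|\phi|^2,\qquad\cN_j=\tfrac{11}{10}\int_0^\infty J\,dy .
\]
By (\ref{refl}), $\phi_0=\Gamma\psi_0$ and $\eta_j=T\psi_0$. So $|\psi_0|^2-\frac1{11}|\phi_0|^2\ge\frac{10}{11}|\eta_j|^2$. Using $h=1+h^*\sum_k\theta_k\varrho_k$, we obtain
\begin{equation}\label{N}
\cN_j'+2\cN_j+|\eta_j|^2\le\sum_k\theta_k\,\mathcal C_k,\qquad\mathcal C_k=-\frac{11}5h^*\int_0^\infty\cI_k\,dy .
\end{equation}
Here, with $d=1-\varrho$,
\begin{gather*}
\cI_k=\varrho_kJ-(1-\varrho_k)\re\big(\Psi^*\bar\psi+\tfrac1{11}\Phi^*\bar\phi\big)\qquad(k\ne j),\\
\cI_j=\varrho\big(J-\tfrac4{11}\re(e^{-2i\vartheta}\phi\psi)\big)-\re\big(s_1\bar\psi+\tfrac1{11}s_2\bar\phi\big),\\
s_1=d\,\Psi^*+\tfrac13(\varrho e^{2i\vartheta}-1)\Phi^*,\qquad s_2=d\,\Phi^*+\tfrac13(\varrho e^{2i\vartheta}-1)\Psi^* .
\end{gather*}
We minimize each $\cI_k$ over $\phi,\psi\in\mathbb C$. For $k\ne j$ this gives
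\begin{equation}\label{cross}
\mathcal C_k\le\frac{11(1-\kappa)^2+(1+\kappa)^2}{40\sigma\varrho_k}(1-\varrho_k)^2\le\frac13|\eta_k|^2,
\end{equation}
since the numerator is at most $4$ for $2^{-1/2}\le\kappa\le1$.

For $k=j$, put $\tilde s_l=e^{-i\vartheta}s_l$. Completing the square gives
\[
-4\varrho\,\cI_j\le|\tilde s_1|^2+\tfrac17\big|\tilde s_2+2\overline{\tilde s_1}\big|^2 .
\]
Up to the common factor $\frac23e^{-\sigma h^*y}$,
\begin{align*}
\tilde s_1&=-(2\kappa-1)d\cos\vartheta+i[(1+\kappa)\varrho+(2\kappa-1)d]\sin\vartheta,\\
\tilde s_2+2\overline{\tilde s_1}&=(3-2\kappa)d\cos\vartheta-i[(1+3\kappa)\varrho+(6\kappa-1)d]\sin\vartheta .
\end{align*}
Therefore
\[
\mathcal C_j\le\frac{11}{90\sigma\varrho}\big(\alpha_0d^2\cos^2\vartheta+\alpha_1(\varrho)\sin^2\vartheta\big),
\]
where
\begin{gather*}
\alpha_0=\tfrac17(32\kappa^2-40\kappa+16),\\
\alpha_1(\varrho)=[(1+\kappa)\varrho+(2\kappa-1)d]^2+\tfrac17[(1+3\kappa)\varrho+(6\kappa-1)d]^2 .
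\end{gather*}
Let $\alpha_2=\alpha_1(1/3)=(400\kappa^2-100\kappa+8)/63$. We use four elementary facts.
\begin{itemize}
\item[(i)] $4\alpha_0\le\alpha_2$. This is the inequality $752\kappa^2-1340\kappa+568\le0$, which holds at $\kappa=2^{-1/2}$ and $\kappa=1$, hence between them.
\item[(ii)] $\alpha_1(\varrho)/\varrho\le3\alpha_2$ on $[\frac13,2]$. The left side is convex, and at $\varrho=2$ it equals $36/7<3\alpha_2$.
\item[(iii)] $\alpha_2\le2.18\,\theta+\frac{44}9(1-\theta)$. Indeed, $\alpha_2$ is increasing and convex in $\kappa$, $\kappa$ is convex in $\theta\in[0,1]$, and the inequality holds at both ends.
\item[(iv)] $\frac14d^2\cos^2\vartheta+\sin^2\vartheta\le\frac{25}{24}|\eta_j|^2$. To see this, let $r=\cos\vartheta\in[0,1]$. Then $|\eta_j|^2=(\varrho-r)^2+\sin^2\vartheta$ and $|d|r\le|\varrho-r|+r(1-r)$. Since $r^2(1-r)^2\le\frac18\sin^2\vartheta$, we get $d^2r^2\le4(\varrho-r)^2+\frac16\sin^2\vartheta$.
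\end{itemize}
With (\ref{range}) these give
\begin{equation}\label{self}
\mathcal C_j\le\frac{11}{30\sigma}\cdot\frac{25}{24}\,\alpha_2|\eta_j|^2\le\big(0.9\,\theta+2(1-\theta)\big)|\eta_j|^2 .
\end{equation}

\emph{Step 4: conclusion.} By (\ref{cross}) and (\ref{self}), the right side of (\ref{N}) is at most a combination of the $|\eta_k|^2$ with constant nonnegative coefficients. Their sum is at most
\[
0.9\,\theta^2+2\theta(1-\theta)+\tfrac13(1-\theta)\le\tfrac13+\tfrac{125}{198}<0.97 .
\]
We finish with a small gain argument in the manner of \cite{Zames}. Multiply (\ref{N}) by $e^{2\tau}$ and integrate up to any $\tau_0$. With $m_k=\int_{-\infty}^{\tau_0}e^{2\tau}|\eta_k|^2d\tau<\infty$, we get for every $j$
\[
e^{2\tau_0}\cN_j(\tau_0)+m_j\le0.97\max_km_k .
\]
So all $m_j$ and $\cN_j$ vanish. This proves the first assertion.

The bounds (\ref{cross}) and (\ref{self}) hold for arbitrary $\phi,\psi$ and for all $\eta$ in the range (\ref{range}). Multiply $(\phi,\psi,\eta)$ by a parameter, divide these bounds by its square, and let the parameter tend to zero. We obtain the same bounds for the terms in the energy identity of the linearized system. Step 4 then applies unchanged.
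\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{The profile.} We show that the limit in (b) holds uniformly over all complete solutions and all phases. If not, it fails along some $\delta\to0$ at points $(x^\delta,t^\delta)$. A time shift changes only the phases, so we may take $t^\delta=0$. Pass to a subsequence as in Section \ref{layer}, such that each $\xi_j(x^\delta)$ also converges in $[-\infty,\infty]$. By Lemma \ref{liou}, $P_j\to P_j^*$.

If $|\xi_j(x^\delta)|\to\infty$, then $a_j$ and $a_j^*$ both tend to zero at $x^\delta$, by (\ref{e4}) and (\ref{profile}). Suppose instead that $\xi_j(x^\delta)\to\xi$. By (\ref{e4}) and (\ref{exact}), $a_j(x^\delta,\cdot)$ is bounded and uniformly Lipschitz in $\tau$. Any limit is a bounded solution on $\mathbb R$ of (\ref{inner}) at this $\xi$, with the steady values of $P_j,h_j,\mu_j$. Since $h_j>|\mu_j|$, it equals $a_j^*(\xi)$. As $\delta u=\sum_j\re(a_je^{i\omega_jt}/(i\omega_j))$, we have a contradiction.

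\medskip
\emph{Uniqueness for small $\delta$.} Suppose that along some $\delta\to0$ there are two different complete solutions $U,\tilde U$ with a common input. By Lemma \ref{energy} their dampings differ, so
\[
\Delta=\sup_t\|\rho-\tilde\rho\|_\Lip/\delta>0 .
\]
Let a dot denote a difference divided by $\Delta$, as in $\dot U_j=(U_j-\tilde U_j)/\Delta$. Then $\|\dot\rho\|_\Lip\le\delta$, and after a time shift $\|\dot\rho(0)\|_\Lip\ge\delta/2$. For each tone,
\begin{align*}
\dot U'&=(\cA-\cD)\dot U-\dot\cD\tilde U,\\
\dot Y'&=(\cA-\cD)\dot Y-\dot\cD\tilde Y+\dot\cD(\cA F+F')-[\cA^2,\cD]\dot U-[\cA^2,\dot\cD]\tilde U .
\end{align*}
We have $\|\dot\cD\tilde U\|\le C\delta^{1/2}$ and $\|\dot\cD\tilde Y\|\le C\delta^{3/2}$. Treat these two terms as $F^0$ in (\ref{lin}). Then $\dot U,\dot Y$ obey the same bounds as $U,Y$. By (\ref{cU}) and (\ref{ids}), the estimates (\ref{e1})--(\ref{e3}) and (\ref{tail}) hold for the dotted quantities, with $A=0$. So $\dot P_j,\dot a_j$ have subsequential limits in the class (\ref{class}). These limits are not all zero, because (\ref{tail}) gives
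\[
\tfrac12\le C\ell^{-1}\|\dot u(0)\|_{L^1}\le C\sum_j|\dot P_j(0)|+C/\ell .
\]

It remains to differentiate the absolute value in $\rho$. Put $\pi_k=\re(P_k^*e^{i\omega_kt})$. Fix $\alpha>0$, and consider times with $\tau$ in a compact set and $|\pi_k|\ge\alpha$ for all $k$. By (\ref{e1}), (\ref{e2}) and (\ref{e4}), near $x_k$ both $(S-\omega_k^2)u$ and $(S-\omega_k^2)\tilde u$ have the form
\[
\pi_k+o(1)+O(|x-x_k|^{1/2})+\text{a term of $L^2$ norm }O(\delta^{1/2}).
\]
Choose a small neighborhood of $x_k$, depending only on $\alpha$. There $u$ and $\tilde u$ both have the sign of $\pi_k/(S-\omega_k^2)$, except on a set of measure at most $C\delta/\alpha^2$. Since $\|\dot u\|\le C\delta^{-1/2}$, that set contributes at most $C/\alpha$ to $\int|\dot u|$. By (\ref{tail}), the complement of the neighborhoods contributes at most $C(\alpha)$. Hence, at these times,
\[
\frac{\dot\rho(x_j,t)}\delta=\frac\pi2\sum_kK_{jk}b_k\operatorname{sgn}(\pi_k)\re(\dot P_ke^{i\omega_kt})+O\big(C(\alpha)/\ell\big).
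\]
The excluded times have density $O(\alpha)$, and $\dot\rho/\delta$ is bounded, so we may let $\alpha\to0$ after $\delta\to0$.

Each term of the sum is the derivative of the corresponding term of (\ref{rho}) at $P^*$ in the direction $\dot P$. The same is true of its Fourier coefficients. So the weak-$*$ limits of $\dot\rho(x_j,t)/\delta$ and $e^{-2i\omega_jt}\dot\rho(x_j,t)/\delta$ are the derivatives of $h_j$ and $\mu_j$. Take differences in (\ref{exact}) and pass to the limit as in Section \ref{layer}, using $\tilde a_j\to a_j^*$. The limit $(\dot a_j,\dot P_j)$ is a nonzero solution of the linearized layer equations. This contradicts Lemma \ref{liou}. Thus for $\delta<\delta_*$ and every choice of phases there is at most one complete solution.

\medskip
\emph{Existence and attraction.} For a solution starting from rest, (\ref{lin}) gives $\|U\|\le C\delta^{-1/2}$ as long as $\rho$ is admissible. Then $\|\rho\|_\Lip\le C\delta^{1/2}<\rho_*$. By continuity the solution is global and its damping stays admissible. For fixed $\delta$ these solutions are equicontinuous in $(x,t)$, by the remark after (\ref{osc}), and so are the complete solutions.

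The rest is the classical argument of Amerio \cite{Amerio}. Let $\Theta\in\mathbb T^M$ be a vector of phase shifts of the input. Starting from rest at times tending to $-\infty$, we obtain in the limit a complete solution $U^\Theta$. By compactness and uniqueness, $U^\Theta(0)$ is continuous in $\Theta$ in the uniform norm, and $U^\Theta(t)=U^{\Theta+t(\omega_1,\dots,\omega_M)}(0)$. Let $u^\delta$ be the displacement for $\Theta=0$.

Let $U$ start from rest at $t=0$. Given $t_l\to\infty$, pass to a subsequence along which $t_l(\omega_1,\dots,\omega_M)\to\Theta$ and $U(t_l+\cdot)$ converges. The limit is complete, so it is $U^\Theta$. Hence $U(t_l)-U^0(t_l)\to0$ uniformly in $x$. This proves (a), and (b) was shown above. \qed

\section{Results on Multitone Interaction}
\subsection{Model Parameters}
The computations in \cite{XQD} use $L=3.5$, $m=0.05$, $N=16.67$, and
\begin{equation}\label{par}
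\Omega(x)=2\pi\big(0.456\,e^{1.38(L-x)}-0.45\big),\qquad\eps_s(x)=\frac{500}{1+e^{4(3-x)}} .
\end{equation}
Hypothesis (H1) is clear. Hypothesis (H3) holds for every multitone input reported there except the octave pair $0.9$ and $1.8$ kHz. We verify (H2) by the method of Bargmann \cite{Barg}.

With $\psi=\chi^{1/2}\varphi$ and $k=\chi'/(2\chi)$,
\[
q(\varphi)=\int_0^L\big[\psi'^2-(k^2-n)\psi^2\big]dx,\qquad n=333.4 .
\]
Let $\zeta=L-x+\zeta_0$, where $\zeta_0=\log(456/450)/1.38>0.0095$. Then
\[
0<k=\frac{\eps_s'}{2\eps_s}+\frac{1.38}{1-e^{-1.38\zeta}}\le3.38+\frac1\zeta .
\]
Since $6.76/\zeta\le0.2/\zeta^2+57.2$, it follows that $k^2-n\le1.2(\zeta^{-2}-220)$. Also $\psi(x)^2\le(\zeta-\zeta_0)\|\psi'\|^2$. With $R=220^{-1/2}/\zeta_0\in(1,7.1)$,
\[
\int_{\zeta_0}^\infty(\zeta-\zeta_0)(\zeta^{-2}-220)_+\,d\zeta=\log R-\Big(1-\frac1R\Big)-\frac12\Big(1-\frac1R\Big)^2<0.75 .
\]
Therefore $q(\varphi)\ge0.1\|\psi'\|^2$, and (H2) holds.

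\subsection{Interactions of Two or More Tones}
By (\ref{profile}), $|a_j^*|$ is largest at $\xi=0$. Put $z_j=\nu_j/g_j$. By Theorem \ref{main}, the limiting peak response to tone $j$ is
\begin{equation}\label{peak}
Q_j=\lim_{\delta\to0}\ \delta\sup_t|u^\delta(x_j,t)|=\frac{\pi|\Omega'(x_j)|}2\cdot\frac{3z_j}{3+4z_j}.
\end{equation}
Any strict inequality between the values of $Q_j$ for two inputs thus holds for the responses of (\ref{model}) once $\delta$ is small.

\begin{theorem}\label{supp}
Assume {\rm(H1)--(H3)}.

{\rm(a)} The response $Q_j$ equals the response to tone $j$ alone at amplitude $A_j/g_j$. With $\nu_k^0=b_k|B_kA_k/(1+Z_k)|$,
\[
\sum_{k\ne j}K_{jk}\nu_k^0\le g_j-1\le\sqrt2\sum_{k\ne j}K_{jk}\nu_k^0 .
\]

{\rm(b)} At all input levels, $\partial Q_k/\partial|A_k|>0$ and $\partial Q_j/\partial|A_k|<0$ for $j\ne k$. Moreover, $Q_j\to0$ as $|A_k|\to\infty$ for $j\neq k$.

{\rm(c)} Let $M=2$ and fix tone $1$. A high side suppressor with place $x_1-d$ and a low side suppressor with place $x_1+d$ produce the same $Q_1$ if and only if their own peaks satisfy
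\[
\frac{Q_2^{\rm high}}{Q_2^{\rm low}}=\frac{|\Omega'(x_1-d)|}{|\Omega'(x_1+d)|}.
\]
If the ratio of peaks is smaller, the low side tone suppresses more. For {\rm(\ref{par})} the right side is $e^{2.76\,d}>1$.
\end{theorem}

\begin{proof}
Let $l_j=b_j|B_jA_j|$ and $\kappa(z)=\sqrt{(3+2z)/(3+4z)}$. Taking moduli in (\ref{law}) gives
\begin{equation}\label{mod}
\nu_j\,|1+\kappa(z_j)Z_j|=l_j .
\end{equation}
Define
\[
\sigma_j=-\frac{d\log|1+\kappa Z_j|}{d\log z}=\frac{3z}{(3+2z)(3+4z)}\,\re\frac{\kappa Z_j}{1+\kappa Z_j}.
\]
Since $\re Z_j\ge0$, we have $0\le(1+z)\sigma_j<3/8$.

(a) The function $z|1+\kappa(z)Z_j|$ is strictly increasing, and it equals $l_j/g_j$ at $z_j$. A single tone has $g=1$, so the first claim follows from (\ref{peak}). The bounds follow from $\kappa|1+Z|\le|1+\kappa Z|\le|1+Z|$ and $\kappa\ge2^{-1/2}$.

(b) Let dots now denote variations, and put $\dot h(x)=\sum_i\dot\nu_ie^{-|x-x_i|/\lambda}$ for $x\in\mathbb R$. Then $\dot g_j=\dot h(x_j)-\dot\nu_j$, and (\ref{mod}) gives
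\[
\big(1-(1+z_j)\sigma_j\big)\dot\nu_j+z_j\sigma_j\dot h(x_j)=\nu_j\dot l_j/l_j .
\]
This has the form $\dot\nu_j+w_j\dot h(x_j)=c_j\dot l_j$, with $w_j\ge0$ and $c_j>0$. The exponential kernel is a Green's function, so for $\varphi\in H^1(\mathbb R)$
\[
\frac\lambda2\int_{\mathbb R}\big(\dot h'\varphi'+\lambda^{-2}\dot h\varphi\big)dx+\sum_iw_i\dot h(x_i)\varphi(x_i)=\sum_ic_i\dot l_i\varphi(x_i).
\]
If $\dot l=0$, the choice $\varphi=\dot h$ gives $\dot h=0$ and $\dot\nu=0$. By the implicit function theorem, $\nu$ depends smoothly on $l$.

Now let $\dot l_k>0$, and $\dot l_i=0$ for $i\ne k$. Testing with the negative part of $\dot h$ gives $\dot h\ge0$. A zero at $x_k$ is impossible, because $\dot h'$ would jump downward at a minimum. At any other zero, $\dot h'$ is continuous and vanishes, and then $\dot h$ vanishes all the way to $x_k$. So $\dot h>0$ everywhere.

For $j\ne k$ it follows that $\dot\nu_j\le0$ and $\dot g_j>0$, so $\dot z_j<0$. Consequently $\dot g_k\le0$, so $l_k/g_k$ has positive derivative and $\dot z_k>0$. The signs in (b) follow from (\ref{peak}), and the limit follows from (a).

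(c) With $K_{12}=e^{-d/\lambda}$ we have $g_1=1+K_{12}z_2(1+K_{12}\nu_1)$. By (\ref{mod}) with $l_1$ fixed, $\nu_1$ is a nonincreasing function of $g_1$. So $g_1$ is a strictly increasing function of $z_2$, and this function is the same for both sides. By (a), $Q_1$ is strictly decreasing in $g_1$. Finally, (\ref{peak}) shows that $z_2$ is a strictly increasing function of $Q_2/|\Omega'(x_2)|$.
\end{proof}

The description of suppression as an attenuation of the input has a long history in phenomenological models; see Sachs and Abbas \cite{SA}. Part (a) derives it from the equations of motion. Part (b) shows that a third tone can never release a tone from suppression by weakening its suppressor. Part (c) compares suppressors by their BM peaks. Their input levels are recovered from (\ref{law}).

\section{Conclusions}
For small passive damping, the cochlear model of \cite{XQD} started from rest converges to a quasi-periodic state, even when the nonlinear damping is many times the passive damping. In the limit, the state is determined by the algebraic system (\ref{law}). This system yields compression, mutual suppression among any number of tones, and the asymmetry between low and high side suppressors.

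The results are asymptotic. The threshold $\delta_*$ comes from compactness and depends on the frequencies and levels, so we do not claim that the particular value $r_0=0.001$ of \cite{XQD} falls below it. The error in (\ref{rho}) is $O(1/\ell)$, and the approach to the limit may be slow. Inputs in which one tone is a harmonic of another add resonant terms to (\ref{hmu}) and are not covered.

\end{document}
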